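\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.85in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\Sk}{\mathscr S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\title{A converse to the Fredholm determinant construction\\ for the modified KP and 2D Toda hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

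\begin{document}
\maketitle

\begin{abstract}
Dai and Sheng gave linear conditions on a half-line kernel under which its Fredholm determinants solve the modified Kadomtsev-Petviashvili (mKP) and two-dimensional Toda lattice (2DTL) equations. We prove the converse. On the quadrant $x_1,x_{-1}\le0$, every nonsingular solution that differs from the vacuum by $e^{-2\sqrt{x_1x_{-1}}}$ times a rapidly decreasing factor comes from exactly one Schwartz kernel satisfying these conditions. The constant $2$ is optimal, and the kernel is given by an inversion formula. The result holds for matrix kernels and for all positive and negative flows. As a consequence, every smooth nonvanishing solution of the 2DTL on a compact rectangle is a Fredholm determinant. We also give necessary and sufficient conditions on the kernel for isospectral and non-isospectral reductions.
\end{abstract}

\section{Introduction}

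Gap probabilities of determinantal point processes are Fredholm determinants, and many of them solve integrable equations. For the sine, Airy and Bessel processes these are Painlev\'e equations \cite{JMMS,TWa,TWb}, while finite-temperature deformations lead to partial differential equations \cite{IIKS,CCR,Ruzza}. One mechanism accounts for many such results: if a kernel on a half-line obeys suitable linear equations, then its determinant is a $\tau$-function. For the Kadomtsev-Petviashvili (KP) equation, this goes back to the dressing method of Zakharov and Shabat \cite{ZS} and to P\"oppe and Sattinger \cite{PS,Poppe}. Quastel and Remenik \cite{QR} used it to show that KP governs the distributions of the KPZ fixed point.

Recently, Dai and Sheng \cite[Thm.~2.1]{DS} established the same mechanism for the modified KP (mKP) and two-dimensional Toda lattice (2DTL) equations. They considered scalar kernels on $\R_-=(-\infty,0]$ such that
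\begin{equation}\label{eq:DS}
\partial_{x_j}K^{(n)}=\bigl(\partial_u^j-(-\partial_v)^j\bigr)K^{(n)}\quad(j=-1,1,2,3),\qquad
\partial_uK^{(n)}+\partial_vK^{(n+1)}=0,
\end{equation}
and proved that $\tau_n=\det(I+\mathcal K^{(n)})$ solves the bilinear Eqs.~\eqref{eq:b1}-\eqref{eq:b4} below. They also pointed to higher flows and matrix kernels as possible extensions. The passage from linear to nonlinear equations is by now understood in considerable generality. Blower and Malham \cite{BM1,BM2} treated noncommutative KP and mKP equations. Matetski, Quastel and Remenik \cite{MQR} obtained the non-Abelian 2DTL from discrete kernels, and Rodriguez \cite{Rod1,Rod2} developed a framework for scalar and non-Abelian Hirota-Miwa equations and their limits. Takasaki \cite{Tak} added all negative flows to the infinite-matrix scheme of Fu and Nijhoff \cite{FN}.

Less is known in the opposite direction. One would like to know which solutions are Fredholm determinants, whether a solution determines its kernel, and whether the conditions \eqref{eq:DS} are necessary. In \cite{Tak} the linearizing transformation is inverted at the level of formal infinite matrices, which does not produce an integral operator. Lipovskii and Shirokov \cite{LS} gave a formal inverse scattering scheme for the Cauchy problem of the 2DTL. The closest rigorous result known to us is the inverse scattering theory of Nizhnik (see \cite[Sec.~2]{Niz}) for the hyperbolic Dirac system
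\begin{equation}\label{eq:Dirac}
\partial_{x_{-1}}\psi=a\chi,\qquad \partial_{x_1}\chi=b\psi
\end{equation}
with $a,b\in L^2(\R^2)$. This system is also the linear problem of the 2DTL, with $a=\tau_1/\tau_0$ and $b=\tau_{-1}/\tau_0$. For determinants, however, $a$ and $b$ tend to $1$. The Riemann function of Eq.~\eqref{eq:Dirac} then grows exponentially, and that theory does not apply.

In this paper we answer the three questions for Schwartz kernels and nonsingular solutions on the quadrant $x_1,x_{-1}\le0$. Our first main result turns the theorem of Dai and Sheng into an equivalence, under a decay condition with an optimal constant. Our second main result solves the underlying inverse problem for matrix kernels. It shows that each linear flow, positive or negative, is equivalent to the corresponding nonlinear one. The starting point is that the weight $e^{-2\sqrt{x_1x_{-1}}}$ is the envelope of the plane waves $e^{zx_1+x_{-1}/z}$, $z>0$, and that it exactly compensates the growth of the Riemann function.

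The results are stated in Sec.~\ref{sec:results}. In Sec.~\ref{sec:cons} we deduce the scalar theorem and the corollaries from the matrix theorem, which is proved in Sec.~\ref{sec:proof}. Sec.~\ref{sec:noniso} deals with the non-isospectral reduction. App.~\ref{app} contains the direct implication in the class of kernels used here.

\section{Statement of results}\label{sec:results}

\subsection{The converse mKP-2DTL theorem}

In Hirota's notation, the equations studied in \cite{DS} are
\begin{gather}
(D_{x_1}^2+D_{x_2})\tau_n\cdot\tau_{n+1}=0,\label{eq:b1}\\
(D_{x_1}^3-3D_{x_1}D_{x_2}-4D_{x_3})\tau_n\cdot\tau_{n+1}=0,\label{eq:b2}\\
\bigl[D_{x_{-1}}(D_{x_1}^2+D_{x_2})-4D_{x_1}\bigr]\tau_n\cdot\tau_{n+1}=0,\label{eq:b3}\\
\bigl(\tfrac12D_{x_1}D_{x_{-1}}-1\bigr)\tau_n\cdot\tau_n=-\tau_{n+1}\tau_{n-1}.\label{eq:b4}
\end{gather}
We write $x=x_1$, $t=x_{-1}$ and $\Pi=\{x\le0,\ t\le0\}$. Kernels and fields take values in the complex $N\times N$ matrices, and $N=1$ in this subsection.

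Let $\mathcal S(\R_-^d)$ be the space of functions that are smooth up to the boundary and rapidly decreasing with all derivatives. Let $\Sk=\mathcal S(\R_-^2)$ be the space of \emph{Schwartz kernels} $K(u,v)$. Each of them defines a trace-class operator $\mathcal K$ on $L^2(\R_-;\mathbb C^N)$. Derivatives are invertible on $\mathcal S(\R_-^d)$, with $\partial_u^{-1}=\int_{-\infty}^u$. For $j\ne0$ and $n\in\Z$, set
\begin{equation}
X_j=\partial_u^j-(-\partial_v)^j,\qquad K^{(n)}=(-\partial_u\partial_v^{-1})^nK.
\end{equation}
For Schwartz kernels, Eq.~\eqref{eq:DS} says exactly that the $K^{(n)}$ have this form and $K_{x_j}=X_jK$.

For $c\ge0$ and a smooth function $h$ on $\Pi$, put $\langle x,t\rangle=1+|x|+|t|$ and
\begin{equation}
|h|_{c,k}(x,t)=e^{c\sqrt{xt}}\langle x,t\rangle^k\sum_{i+j\le k}|\partial_x^i\partial_t^jh(x,t)|,\qquad \|h\|_{c,k}=\sup_\Pi|h|_{c,k}.
\end{equation}
Let $\E_c$ be the Fr\'echet space on which $\|h\|_{c,k}<\infty$ for all $k$. Thus $\E_0=\mathcal S(\Pi)$.

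\begin{theorem}[Converse mKP-2DTL theorem]\label{thm:scalar}
Let $O\subset\R^2$ be open, and let $\tau_n$, $n\in\Z$, be smooth functions of $(x,t)\in\Pi$ and $(x_2,x_3)\in O$. Suppose that $\tau_0$ has no zeros, that no $\tau_n$ vanishes on a nonempty open set, and that $(x_2,x_3)\mapsto\tau_n-1$ is a smooth map from $O$ to $\E_2$ for $n=-1,0,1$. Then the following are equivalent.
\begin{itemize}
\item[(a)] The $\tau_n$ satisfy Eqs.~\eqref{eq:b1}-\eqref{eq:b4}.
\item[(b)] There is a smooth map $K:\Pi\times O\to\Sk$ satisfying Eq.~\eqref{eq:DS} such that $\tau_n=\det(I+\mathcal K^{(n)})$ for all $n$.
\end{itemize}
The kernel in (b) is unique. For every $c<2$, the implication (a)$\Rightarrow$(b) fails if $\E_2$ is replaced by $\E_c$.
\end{theorem}

\begin{example}
Let $m$ be a finite measure with compact support in $(0,\infty)^2$, and let
\[
K(u,v)=\int\exp\Bigl(pu+qv+\sum_{j=-1,1,2,3}\bigl(p^j-(-q)^j\bigr)x_j\Bigr)\dd m(p,q).
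\]
The quantity $(p+q)x+(p^{-1}+q^{-1})t$ is at most $-4\sqrt{xt}$, and also at most $\beta(x+t)$ for some $\beta>0$. Hence $\tau_n-1\in\E_2$. The decay condition therefore admits solitons and soliton gases with positive spectral parameters.
\end{example}

For the 2DTL equation on a bounded set, no decay or analyticity assumption is needed.

\begin{corollary}[Local representation]\label{cor:local}
Let $\Omega\subset\Pi$ be a compact rectangle, and let $\tau_n$, $n\in\Z$, be any smooth, nowhere vanishing solution of Eq.~\eqref{eq:b4} on $\Omega$. Then there is a smooth map $K:\Pi\to\Sk$ with $K_x=X_1K$ and $K_t=X_{-1}K$ such that $\tau_n=\det(I+\mathcal K^{(n)})$ on $\Omega$ for all $n$.
\end{corollary}

\begin{remark}
The proof in \cite{DS} works with exponentially decaying kernels. That class is too small for a converse. If $K$ and its derivatives are $O(e^{\beta(u+v)})$ with $\beta>0$, then $X_{-1}$ is bounded in the corresponding weighted norms, and $\tau_n$ is entire in $t$.
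\end{remark}

\subsection{Matrix kernels, all flows and isospectral reductions}

Now let $N\ge1$. For $K\in\Sk$, put $\tau_n=\det(I+\mathcal K^{(n)})$. If $\tau_n\ne0$, let $R^{(n)}\in\Sk$ be the kernel of $\mathcal K^{(n)}(I+\mathcal K^{(n)})^{-1}$, and define the matrices
\begin{equation}\label{eq:fields}
a_n=1-\int_{-\infty}^0R^{(n)}(0,v)\dd v,\qquad b_n=1-\int_{-\infty}^0R^{(n)}(u,0)\dd u,\qquad w_n=R^{(n)}(0,0).
\end{equation}
We write $R,a,b,w$ when $n=0$. A \emph{Toda kernel} is a smooth map $K:\Pi\to\Sk$ with $K_x=X_1K$ and $K_t=X_{-1}K$. By Lem.~\ref{lem:laplace}, its value at $x=t=0$ is an arbitrary element of $\Sk$, and it decreases rapidly in $(x,t)$. We call it \emph{regular} if $\tau_0$ has no zeros on $\Pi$. Its \emph{fields} $a,b$ then lie in $1+\E_0$.

We recall the hierarchy in a form that refers only to a pair $a,b\in1+\E_0$. Set $W_0=1$, $V_1=b$, and
\begin{equation}\label{eq:rec}
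W_k=\partial_t^{-1}(aV_k-W_{k-1}),\qquad V_{k+1}=bW_k-\partial_xV_k,\qquad k\ge1.
\end{equation}
Let $W=\sum_{k\ge0}W_k\partial_x^{-k}$, and for $j\ge1$ let $B_j$ be the differential part of $W\partial_x^jW^{-1}$. Define $\bar B_j$ in the same way after exchanging $(x,a)$ and $(t,b)$. For $B=\sum\beta_k\partial^k$, write $B^*h=\sum(-\partial)^k(h\beta_k)$. The flows of the matrix mKP-2DTL hierarchy are $\partial_{x_j}(a,b)=\mathcal F_j(a,b)$, where
\begin{equation}\label{eq:hier}
\mathcal F_j(a,b)=(B_ja,\,-B_j^*b),\qquad \mathcal F_{-j}(a,b)=(-\bar B_j^*a,\,\bar B_jb),\qquad j\ge1.
\end{equation}
For instance, $\mathcal F_2=(a_{xx}+2w_xa,\,-b_{xx}-2bw_x)$ with $w=\partial_t^{-1}(1-ab)$. For $N=1$, this flow is Eq.~\eqref{eq:b1} at $n=0,-1$.

For a smooth function $\Phi$ on an open subset of $\Sk$, define
\[
\partial_j\Phi(K)=\frac{\mathrm d}{\mathrm d\epsilon}\Phi(K+\epsilon X_jK)\Big|_{\epsilon=0}.
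\]
These derivations commute, and $\partial_j$ becomes $\partial_{x_j}$ on any family with $K_{x_j}=X_jK$. The direct implication reads as follows. Its algebra is that of \cite{Poppe,FN,Tak,DS}, and we prove it in App.~\ref{app} because we need it for all Schwartz kernels.

\begin{proposition}\label{prop:direct}
\begin{itemize}
\item[(i)] Where $\tau_n\ne0$,
\begin{equation}\label{eq:basic}
\tau_{n+1}=\tau_n\det a_n,\quad \tau_{n-1}=\tau_n\det b_n,\quad \partial_1\log\tau_n=\tr w_n,\quad \partial_{-1}w_n=1-a_nb_n.
\end{equation}
Where $\tau_n\tau_{n+1}\neq0$, the non-Abelian 2DTL equation holds:
\begin{equation}\label{eq:NAT}
\partial_{-1}\bigl((\partial_1a_n)a_n^{-1}\bigr)=a_nb_n-a_{n+1}b_{n+1},\qquad b_{n+1}=a_n^{-1}.
\end{equation}
\item[(ii)] For a regular Toda kernel, $\partial_j(a,b)=\mathcal F_j(a,b)$ for all $j\ne0$.
\item[(iii)] For $N=1$, the $\tau_n$ satisfy the bilinear identity \eqref{eq:UT} of the 2DTL hierarchy with respect to the $\partial_j$. In particular, they satisfy Eqs.~\eqref{eq:b1}-\eqref{eq:b4}.
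\end{itemize}
\end{proposition}

We turn to the inverse problem. Given $a,b\in1+\E_0$ and $z>0$, consider the linear systems
\begin{align}
(\partial_t+z^{-1})f_1&=af_2+z^{-1}(1-a),& (\partial_x+z)f_2&=bf_1+1-b,\label{eq:jost}\\
(\partial_t+z^{-1})g_1&=g_2b+z^{-1}(1-b),& (\partial_x+z)g_2&=g_1a+1-a.\label{eq:jostd}
\end{align}
We show in Sec.~\ref{sec:goursat} that they have exactly one solution for which $e^{zx+t/z}f_i$ and $e^{zx+t/z}g_i$ lie in $\E_2$. We call $f_i(z),g_i(z)$ the \emph{Jost functions} of $(a,b)$. Let $\HH=\{\operatorname{Re}z>0\}$, and let $\overline\HH$ be its closure in the Riemann sphere. Let $\mathcal O_d$ be the space of smooth maps $\overline\HH^d\to\E_0$ that are holomorphic in $\HH^d$.

\begin{theorem}[The inverse problem]\label{thm:inverse}
Let $N\ge1$ and $a,b\in1+\E_0$.
\begin{itemize}
\item[(i)] At most one regular Toda kernel has the fields $(a,b)$. It is given by $\mathcal K=(I-\mathcal R)^{-1}\mathcal R$, where, for $\zeta,z>0$,
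\begin{equation}\label{eq:inversion}
\iint_{\R_-^2}e^{\zeta u+zv}R(u,v;x,t)\dd u\dd v=\int_{-\infty}^0e^{(\zeta+z)s}\bigl\{f_1(z)+g_1(\zeta)-g_1(\zeta)f_1(z)\bigr\}(x+s,t)\dd s.
\end{equation}
\item[(ii)] If $K$ is a regular Toda kernel, $Z$ is a Toda kernel, and the fields of $K+\epsilon Z$ have zero derivative at $\epsilon=0$, then $Z=0$.
\item[(iii)] A regular Toda kernel with the fields $(a,b)$ exists if and only if the Jost functions extend to elements of $\mathcal O_1$.
\item[(iv)] Such a kernel exists whenever $a,b\in1+\E_2$. If $a,b$ depend smoothly on parameters in this space, then $K$ depends smoothly on them.
\item[(v)] For every $c<2$, some pair in $1+\E_c$ does not come from a regular Toda kernel.
\end{itemize}
\end{theorem}

No smallness or invertibility of $a$ and $b$ is assumed. The decay in (iv) is a sufficient condition, and the exact range is described by (iii).

\begin{corollary}[Necessity of the linear conditions]\label{cor:flows}
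Let $K$ be a regular Toda kernel depending smoothly on a parameter $y$, and let $\beta_j$ be constants, finitely many of which are nonzero. Then
\begin{equation}\label{eq:iff}
\partial_y(a,b)=\sum_j\beta_j\mathcal F_j(a,b)\quad\Longleftrightarrow\quad K_y=\sum_j\beta_jX_jK.
\end{equation}
In particular, every smooth solution in $1+\E_2$ of finitely many of the flows \eqref{eq:hier} comes from a unique regular Toda kernel, and this kernel satisfies the corresponding linear flows.
\end{corollary}

\begin{corollary}[Isospectral reductions]\label{cor:iso}
Let $K$ be a regular Toda kernel and $\beta\in\mathbb C$. Then $(\mathcal F_2+\beta\mathcal F_1)(a,b)=0$ if and only if $(\partial_u-\partial_v+\beta)K=0$. Likewise, $\mathcal F_3(a,b)=0$ if and only if $(\partial_u^2-\partial_u\partial_v+\partial_v^2)K=0$.
\end{corollary}

These are the kernel conditions used in \cite{DS} for the modified Korteweg-de Vries, modified Camassa-Holm and Boussinesq reductions.

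\subsection{The non-isospectral reduction}

Dai and Sheng derived Ruzza's equation \cite{Ruzza}, in differentiated form, from the constraint $(x_1\partial_{x_2}+(n+\alpha)\partial_{x_1})\tau_n=0$ at $x_2=0$. We determine all regular Toda kernels that satisfy it, allowing a shift $\gamma$ of the origin of $x_1$.

\begin{theorem}\label{thm:noniso}
Let $N=1$, let $K$ be a regular Toda kernel, and let $\alpha,\gamma\in\mathbb C$. Then
\begin{equation}\label{eq:constraint}
\bigl((x+\gamma)\partial_2+(n+\alpha)\partial_1\bigr)\tau_n=0\quad\text{on }\Pi
\end{equation}
holds for $n=-1,0,1$ if and only if $K$ satisfies the Bessel-type equation
\begin{equation}\label{eq:bessel}
\bigl((u+x+\gamma)\partial_u^2+(1+\alpha)\partial_u\bigr)K=\bigl((v+x+\gamma)\partial_v^2+(1-\alpha)\partial_v\bigr)K.
\end{equation}
In that case Eq.~\eqref{eq:constraint} holds for all $n\in\Z$.
\end{theorem}

\begin{remark}
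The deformed Bessel kernel of \cite{Ruzza,DS} acts on a bounded interval and is not covered by Thm.~\ref{thm:noniso}. A half-line counterpart is given in Example~\ref{ex:mac}.
\end{remark}

\section{Bilinear equations and isospectral reductions}\label{sec:cons}

In this section we assume Prop.~\ref{prop:direct} and Thm.~\ref{thm:inverse}.

\subsection{The linear flows}

\begin{proof}[Proof of Cors.~\ref{cor:flows} and \ref{cor:iso}]
The $X_j$ commute, so $Z=K_y-\sum\beta_jX_jK$ is a Toda kernel. By Prop.~\ref{prop:direct}(ii), the derivative of the fields in the direction $Z$ is $\partial_y(a,b)-\sum\beta_j\mathcal F_j(a,b)$. Hence Thm.~\ref{thm:inverse}(ii) gives Eq.~\eqref{eq:iff}. The last claim of Cor.~\ref{cor:flows} then follows from parts (i) and (iv).

For Cor.~\ref{cor:iso}, take $K$ independent of $y$ and use
\[
X_2+\beta X_1=X_1(\partial_u-\partial_v+\beta),\qquad X_3=X_1(\partial_u^2-\partial_u\partial_v+\partial_v^2).
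\]
The operator $X_1$ is injective on $\Sk$, since a decaying kernel that is constant along diagonals vanishes.
\end{proof}

\subsection{The bilinear equations}

\begin{lemma}\label{lem:tau}
Let $N=1$. Suppose that $\tau_{-1},\tau_0,\tau_1\in1+\E_2$ satisfy Eq.~\eqref{eq:b4} at $n=0$, and that $\tau_0$ has no zeros. Let $K$ be the regular Toda kernel with the fields $a=\tau_1/\tau_0$ and $b=\tau_{-1}/\tau_0$. Then $\det(I+\mathcal K^{(n)})=\tau_n$ for $n=-1,0,1$.
\end{lemma}

\begin{proof}
Since $|\tau_0|$ is bounded below, $a,b\in1+\E_2$, so $K$ exists by Thm.~\ref{thm:inverse}(iv). Denote its determinants by $\tilde\tau_n$. By Eqs.~\eqref{eq:basic} and \eqref{eq:b4},
\[
\partial_x\partial_t\log\tilde\tau_0=1-ab=\partial_x\partial_t\log\tau_0.
\]
Choose the branches of both logarithms that tend to $0$ at infinity. They lie in $\E_0$, on which $\partial_x\partial_t$ is injective. Thus $\tilde\tau_0=\tau_0$, and Eq.~\eqref{eq:basic} gives $\tilde\tau_{\pm1}=\tau_{\pm1}$.
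\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:scalar}]
The implication (b)$\Rightarrow$(a) is Prop.~\ref{prop:direct}(iii), and uniqueness follows from Thm.~\ref{thm:inverse}(i).

Assume (a). Lem.~\ref{lem:tau} and Thm.~\ref{thm:inverse}(iv) give a smooth family of regular Toda kernels whose determinants equal $\tau_n$ for $|n|\le1$. Both sequences satisfy Eq.~\eqref{eq:b4}. This equation determines $\tau_{n\pm1}$ from $\tau_n$ and $\tau_{n\mp1}$ on the dense set where $\tau_{n\mp1}\ne0$. By induction and continuity, the two sequences agree for all $n$.

Eq.~\eqref{eq:b1} holds with $\partial_{x_2}$ by assumption, and with $\partial_2$ by Prop.~\ref{prop:direct}(iii). Subtracting the two versions at $n=0$ and at $n=-1$ gives
\[
(\partial_{x_2}-\partial_2)\frac{\tau_{\pm1}}{\tau_0}=0.
\]
Thm.~\ref{thm:inverse}(ii), applied to $Z=K_{x_2}-X_2K$, shows that $K_{x_2}=X_2K$. All derivatives in $x_1,x_2$ now coincide with those in $\partial_1,\partial_2$. The same subtraction in Eq.~\eqref{eq:b2} therefore gives $(\partial_{x_3}-\partial_3)(\tau_{\pm1}/\tau_0)=0$, and so $K_{x_3}=X_3K$. This proves (b).

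The claim for $c<2$ is shown by Example~\ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:local}]
Extend smooth branches of $\log\tau_0$ and $\log\tau_1$ from $\Omega$ to smooth functions on $\Pi$ with bounded support. Extend $\tau_{-1}$ by the formula $\tau_{-1}=\tau_0^2(1-\partial_x\partial_t\log\tau_0)/\tau_1$. Then Lem.~\ref{lem:tau} applies, and Eq.~\eqref{eq:b4} propagates the equality on $\Omega$ to all $n$.
\end{proof}

\section{Proof of Thm.~\ref{thm:inverse}}\label{sec:proof}

\subsection{Laplace transforms and the resolvent}

For $h\in\mathcal S(\R_-)$, put $\hat h(z)=\int_{-\infty}^0e^{zu}h(u)\dd u$. Integration by parts gives
\begin{equation}\label{eq:lap}
\widehat{\partial h}=h(0)-z\hat h,\qquad \widehat{\partial^{-1}h}=z^{-1}\bigl(\hat h(0)-\hat h\bigr),\qquad \lim_{z\to+\infty}z\hat h(z)=h(0).
\end{equation}
The Laguerre functions $e_k(u)=\sqrt2e^uL_k(-2u)$ form an orthonormal basis of $L^2(\R_-)$. We use the following known fact \cite{GT,JP}: expansion in products of the $e_k$ is a topological isomorphism from $\mathcal S(\R_-^d)$ onto the space of rapidly decreasing sequences with $d$ indices.

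\begin{lemma}\label{lem:laplace}
\begin{itemize}
\item[(i)] The Laplace transform in the first $d$ variables is a topological isomorphism from $\mathcal S(\R_-^d\times\Pi)$ onto the subspace of $\mathcal O_d$ of functions that vanish whenever some $z_i=\infty$.
\item[(ii)] Every $K_0\in\Sk$ is the value at $x=t=0$ of exactly one Toda kernel, and this kernel lies in $\mathcal S(\R_-^2\times\Pi)$.
\end{itemize}
\end{lemma}

\begin{proof}
The coordinate $\omega=(z-1)/(z+1)$ identifies $\overline\HH$ with the closed unit disc, and $\hat e_k=(1-\omega)\omega^k/\sqrt2$. A power series is smooth on the closed polydisc exactly when its coefficients decrease rapidly. If it vanishes at $\omega_i=1$, division by $1-\omega_i$ replaces the coefficients by tail sums, which still decrease rapidly. This proves (i).

For $s\le0$, let $\mathsf T_sK(u,v)=K(u+s,v+s)$. By characteristics, $\mathsf T_sK_0$ is the unique solution of $K_s=X_1K$ with $K|_{s=0}=K_0$. Each seminorm of $\mathsf T_sK_0$ is bounded by any negative power of $1+|s|$ times some seminorm of $K_0$.

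The involution $\mathsf Se_k=(-1)^ke_k$ of $\mathcal S(\R_-)$ satisfies $\widehat{\mathsf Sh}(z)=z^{-1}\hat h(1/z)$. Hence $\mathsf S\partial=\partial^{-1}\mathsf S$ by Eq.~\eqref{eq:lap}. Letting $\mathsf S$ act on both variables, we get $X_{-1}=\mathsf SX_1\mathsf S$. Since $\mathsf T_x$ commutes with $X_{-1}$, the required kernel is $\mathsf T_x\mathsf S\mathsf T_t\mathsf SK_0$. Its decay follows from the bound on $\mathsf T_s$.
\end{proof}

We use P\"oppe's bracket calculus \cite{Poppe}. For $A,B\in\Sk$, let $AB$ be the composed kernel, and write
\[
PA=\partial_uA,\qquad AQ=-\partial_vA,\qquad [A]=A(0,0),\qquad (A\,\delta\,B)(u,v)=A(u,0)B(0,v).
\]
Then $X_jK=P^jK-KQ^j$, $a=1+[RQ^{-1}]$ and $b=1-[P^{-1}R]$. Integration by parts gives $A(PB)-(AQ)B=A\,\delta\,B$. By telescoping, for all $j\in\Z$,
\begin{equation}\label{eq:product}
A(P^jB)-(AQ^j)B=\sum_{k,l}\varepsilon^j_{kl}(AQ^k)\,\delta\,(P^lB),\qquad\text{where}\quad \frac{p^j-q^j}{p-q}=\sum_{k,l}\varepsilon^j_{kl}q^kp^l.
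\end{equation}
Since $(I+K)^{-1}=I-R$ and $K(I-R)=(I-R)K=R$, we obtain the Riccati equations of direct linearization (cf.\ \cite{FN,Tak}):
\begin{equation}\label{eq:riccati}
\partial_jR=(I-R)(X_jK)(I-R)=P^jR-RQ^j-\sum_{k,l}\varepsilon^j_{kl}(RQ^k)\,\delta\,(P^lR).
\end{equation}
Jacobi's formula and cyclicity of the trace give
\begin{equation}\label{eq:jacobi}
\partial_1\log\tau_0=\Tr(PR-RQ)=\tr[R].
\end{equation}

Let $K$ be a regular Toda kernel. The operator $(I+\mathcal K)^{-1}$ is continuous on $\Pi$ and tends to $I$ at infinity, so it is uniformly bounded. The formula
\begin{equation}\label{eq:Rformula}
R(u,v)=K(u,v)-\int_{-\infty}^0K(u,s)\bigl((I+\mathcal K)^{-1}K(\cdot,v)\bigr)(s)\dd s
\end{equation}
then shows that $R\in\mathcal S(\R_-^2\times\Pi)$. Let $\hat R(\zeta,z)$ be the left-hand side of Eq.~\eqref{eq:inversion}, and set
\begin{equation}\label{eq:traces}
f_1(z)=\lim_{\zeta\to+\infty}\zeta\hat R,\qquad f_2(z)=\hat R(0,z),\qquad g_1(\zeta)=\lim_{z\to+\infty}z\hat R,\qquad g_2(\zeta)=\hat R(\zeta,0).
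\end{equation}
These are the Laplace transforms of $R(0,v)$, $\int R\dd u$, $R(u,0)$ and $\int R\dd v$. They lie in $\mathcal O_1$, and $f_1(0)=1-a$, $g_1(0)=1-b$. Put
\[
\nabla_x=\partial_x+\zeta+z,\qquad \nabla_t=\partial_t+\zeta^{-1}+z^{-1}.
\]
By Eq.~\eqref{eq:lap}, the cases $j=\pm1$ of Eq.~\eqref{eq:riccati} are equivalent to
\begin{align}
\nabla_x\hat R&=F_1:=f_1(z)+g_1(\zeta)-g_1(\zeta)f_1(z),\label{eq:Rx}\\
\nabla_t\hat R&=F_2:=\zeta^{-1}f_2(z)+z^{-1}g_2(\zeta)-g_2(\zeta)f_2(z).\label{eq:Rt}
\end{align}
Setting $\zeta=0$ in Eq.~\eqref{eq:Rx} gives the second equation in \eqref{eq:jost}. Multiplying Eq.~\eqref{eq:Rt} by $\zeta$ and letting $\zeta\to+\infty$ gives the first, because $\zeta g_2\to1-a$. The same two limits in $z$ give Eq.~\eqref{eq:jostd}.

\subsection{A weighted Goursat problem}\label{sec:goursat}

The following estimate is based on Riemann's method for the telegraph equation.

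\begin{lemma}\label{lem:goursat}
Let $a,b\in1+\E_0$ and $\operatorname{Re}\kappa,\operatorname{Re}\lambda\ge0$. Then
\[
\mathcal L_{\kappa,\lambda}=\begin{pmatrix}\partial_t+\kappa&-a\\-b&\partial_x+\lambda\end{pmatrix}
\]
is a bijection of $\E_2\times\E_2$, and $\|\mathcal L_{\kappa,\lambda}^{-1}h\|_{2,k}\le C_k\|h\|_{2,k+4}$. The constants $C_k$ are independent of $\kappa,\lambda$, and they are uniform for $a-1,b-1$ in bounded subsets of $\E_0$.
\end{lemma}

\begin{proof}
For $X,T\ge0$, let $E(X,T)=\sum_{m\ge0}(XT)^m/(m!)^2$. Then $E_{XT}=E$ and $E(X,0)=E(0,T)=1$. Moreover,
\[
0\le E\le e^{2\sqrt{XT}},\qquad 0\le E_X\le TE,\qquad 0\le E_T\le XE.
\]
For $(x,t)\in\Pi$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sqrt{xt}+\sqrt{XT}\le\sqrt{(x-X)(t-T)}.
\end{equation}
Hence, for $G\in\{E,E_X,E_T\}$, the operator
\[
(\Gamma_Gh)(x,t)=\int_0^\infty\!\!\int_0^\infty e^{-\lambda X-\kappa T}G(X,T)\,h(x-X,t-T)\dd X\dd T
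\]
preserves $\E_2$ and commutes with derivatives. Integration by parts gives
\[
(\partial_x+\lambda)\Gamma_Eh=\int_0^\infty e^{-\kappa T}h(x,t-T)\dd T+\Gamma_{E_X}h,
\]
and the symmetric formula for $(\partial_t+\kappa)\Gamma_Eh$. One more integration by parts gives $(\partial_t+\kappa)(\partial_x+\lambda)\Gamma_E=I+\Gamma_E$. Thus, when $a=b=1$, the inverse of $\mathcal L_{\kappa,\lambda}$ is
\[
\mathcal G_0=\begin{pmatrix}\partial_x+\lambda&1\\1&\partial_t+\kappa\end{pmatrix}\Gamma_E.
\]
For pairs we add the norms of the two components. By Eq.~\eqref{eq:CS} and the monotonicity of the weights,
\begin{equation}\label{eq:pointwise}
\begin{aligned}
|\mathcal G_0h|_{2,k}(x,t)\le{}&\int_{-\infty}^x|h|_{2,k}(x',t)\dd x'+\int_{-\infty}^t|h|_{2,k}(x,t')\dd t'\\
&+\int_{-\infty}^x\int_{-\infty}^t\langle x',t'\rangle\,|h|_{2,k}(x',t')\dd t'\dd x'.
\end{aligned}
\end{equation}
In particular, $\|\mathcal G_0h\|_{2,k}\le C\|h\|_{2,k+4}$.

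In general, $\mathcal L_{\kappa,\lambda}=\mathcal G_0^{-1}-\mathcal V$ with $\mathcal V=\left(\begin{smallmatrix}0&a-1\\b-1&0\end{smallmatrix}\right)$. Let $\rho(s)=(1+|s|)^{-2}$. Leibniz's rule gives
\[
\langle x,t\rangle\,|\mathcal Vh|_{2,k}\le C_k'\,\rho(x)\rho(t)\,|h|_{2,k}.
\]
Inserting this in Eq.~\eqref{eq:pointwise}, we get
\[
|\mathcal G_0\mathcal Vh|_{2,k}\le C_k'(J_1+J_2+J_1J_2)|h|_{2,k},
\]
where $J_1F=\int_{-\infty}^x\rho(x')F(x',t)\dd x'$ and $J_2F=\int_{-\infty}^t\rho(t')F(x,t')\dd t'$. On bounded continuous functions, $J_1$ and $J_2$ are positive, commute, and satisfy $\|J_i^m\|\le1/m!$. So $J_1+J_2+J_1J_2$ has spectral radius zero. It follows that $\sum_m(\mathcal G_0\mathcal V)^m$ converges in the operator norm of each $\|\cdot\|_{2,k}$, with the stated uniformity. The inverse of $\mathcal L_{\kappa,\lambda}$ is $\sum_m(\mathcal G_0\mathcal V)^m\mathcal G_0$.
\end{proof}

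Write $\mathcal L_z=\mathcal L_{1/z,z}$, and regard $f=(f_1,f_2)$ as a column. Eq.~\eqref{eq:jost} reads
\begin{equation}\label{eq:Lf}
\mathcal L_zf=\bigl(z^{-1}(1-a),\,1-b\bigr).
\end{equation}
For $z>0$, put $\theta=zx+t/z$. Then $\mathcal L_z=e^{-\theta}\mathcal L_{0,0}e^\theta$ and $\theta\le-2\sqrt{xt}$, so
\begin{equation}\label{eq:envelope}
e^\theta\E_0\subset\E_2.
\end{equation}
By Lem.~\ref{lem:goursat}, Eq.~\eqref{eq:Lf} has exactly one solution with $e^\theta f_i\in\E_2$. Transposition turns Eq.~\eqref{eq:jostd} into Eq.~\eqref{eq:jost} for the pair $(b^T,a^T)$. Thus the Jost functions are well defined. By Eq.~\eqref{eq:envelope}, any solution of Eqs.~\eqref{eq:jost}-\eqref{eq:jostd} that lies in $\E_0$ coincides with them.

\subsection{Uniqueness}

\begin{proof}[Proof of Thm.~\ref{thm:inverse}(i) and (ii)]
The functions \eqref{eq:traces} lie in $\E_0$ and solve Eqs.~\eqref{eq:jost}-\eqref{eq:jostd}, so they are the Jost functions of $(a,b)$. Integrating Eq.~\eqref{eq:Rx} gives Eq.~\eqref{eq:inversion}. The values of $\hat R$ for $\zeta,z>0$ determine $R$, and hence $K$. This proves (i), and also the necessity in (iii).

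In (ii), $K+\epsilon Z$ is regular for small $\epsilon$, because $(I+\mathcal K)^{-1}$ is uniformly bounded. By Eq.~\eqref{eq:Rformula}, its resolvent kernel is differentiable in $\epsilon$ with values in $\mathcal S(\R_-^2\times\Pi)$. Denote the derivative at $\epsilon=0$ by a dot. Since $\dot a=\dot b=0$, Eq.~\eqref{eq:Lf} gives $\mathcal L_z\dot f=0$ with $\dot f_i\in\E_0$. By Eq.~\eqref{eq:envelope} and Lem.~\ref{lem:goursat}, $\dot f=0$ for $z>0$. Likewise $\dot g=0$. Then $\dot R=0$ by Eq.~\eqref{eq:inversion}, and $Z=(I+K)\dot R(I+K)=0$.
\end{proof}

\subsection{Reconstruction of the kernel}

We recover $\hat R$ as the potential of a closed one-form built from two eigenfunctions, as for the Cauchy-Baker-Akhiezer kernel \cite{GO}. The main point is to show that the result is the Laplace transform of a Schwartz kernel. For this we need both Eq.~\eqref{eq:Rx} and Eq.~\eqref{eq:Rt}.

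\begin{proof}[Proof of Thm.~\ref{thm:inverse}(iii)]
Suppose that the Jost functions lie in $\mathcal O_1$. By analytic continuation, Eqs.~\eqref{eq:jost}-\eqref{eq:jostd} hold for all $z\in\HH$. The second equation in \eqref{eq:jost} gives $f_2(\infty)=0$. The first then gives $\partial_tf_1(\infty)=0$, so $f_1(\infty)=0$. Multiplying it by $z$ and letting $z\to0$ determines $f_1(0)$. Treating $g$ in the same way, we have
\begin{equation}\label{eq:ends}
f_i(\infty)=g_i(\infty)=0,\qquad f_1(0)=1-a,\qquad g_1(0)=1-b.
\end{equation}

\medskip\noindent\emph{Compatibility.}
Define $F_1,F_2$ as in Eqs.~\eqref{eq:Rx}-\eqref{eq:Rt}. Put $\mu=1-f_1(z)$, $\nu=z^{-1}-f_2(z)$, $\tilde\mu=1-g_1(\zeta)$ and $\tilde\nu=\zeta^{-1}-g_2(\zeta)$. Then
\begin{equation}\label{eq:munu}
(\partial_t+z^{-1})\mu=a\nu,\quad(\partial_x+z)\nu=b\mu,\quad(\partial_t+\zeta^{-1})\tilde\mu=\tilde\nu b,\quad(\partial_x+\zeta)\tilde\nu=\tilde\mu a.
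\end{equation}
Since $F_1=1-\tilde\mu\mu$ and $F_2=(\zeta z)^{-1}-\tilde\nu\nu$, it follows that
\[
\nabla_tF_1=\zeta^{-1}+z^{-1}-\tilde\nu b\mu-\tilde\mu a\nu=\nabla_xF_2.
\]
For $\zeta,z\in\HH$, the operators $\nabla_x,\nabla_t$ are commuting automorphisms of $\E_0$. We may therefore define the holomorphic function
\begin{equation}\label{eq:two}
\hat R(\zeta,z)=\nabla_x^{-1}F_1=\nabla_t^{-1}F_2.
\end{equation}

\medskip\noindent\emph{Smoothness up to the boundary.}
For $h\in\E_0$, the function $(\partial_x+\lambda)^{-1}h=\int_{-\infty}^0e^{\lambda s}h(x+s,t)\dd s$ is the Laplace transform of a Schwartz function of $(s,x,t)\in\R_-^3$. By Lem.~\ref{lem:laplace}(i), $h\mapsto(\partial_x+\lambda)^{-1}h$ is a continuous linear map from $\E_0$ to $\mathcal O_1$, and its values vanish at $\lambda=\infty$. The same holds for $\partial_t$.

Now $F_1$ is smooth on $\overline\HH^2$, and $(\zeta,z)\mapsto\zeta+z$ is a smooth map to $\overline\HH$ except at $(\infty,\infty)$. So the first formula in Eq.~\eqref{eq:two} shows that $\hat R$ is smooth away from this point, and that it vanishes when exactly one variable is infinite. Near $(\infty,\infty)$, both $F_2$ and $\zeta^{-1}+z^{-1}$ are smooth, so the second formula shows that $\hat R$ is smooth there too. By Lem.~\ref{lem:laplace}(i), $\hat R$ is the Laplace transform of some $R\in\mathcal S(\R_-^2\times\Pi)$.

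\medskip\noindent\emph{The Riccati equations.}
Let $\zeta\to+\infty$ in $\nabla_x\hat R=F_1$. By Eq.~\eqref{eq:ends}, $\zeta\hat R\to f_1(z)$. Multiply $\nabla_t\hat R=F_2$ by $\zeta$ and let $\zeta\to0$. This gives $\hat R(0,z)=f_2(z)$. The two limits in $z$ give $g_1$ and $g_2$. Thus Eq.~\eqref{eq:traces} holds for our $R$. Consequently, $R_x$ and $R_t$ equal the last expression in Eq.~\eqref{eq:riccati} for $j=1$ and $j=-1$. By Eq.~\eqref{eq:ends}, the formulas \eqref{eq:fields} applied to $R$ return $a$ and $b$.

\medskip\noindent\emph{Invertibility.}
Let $\Delta=\det(I-\mathcal R)$. Where $\Delta\ne0$, the kernel $K=(I-R)^{-1}R$ lies in $\Sk$ and has resolvent kernel $R$. The second equality in Eq.~\eqref{eq:riccati} gives
\[
K_x=(I+K)R_x(I+K)=X_1K,\qquad K_t=(I+K)R_t(I+K)=X_{-1}K.
\]
Fix $t$. We have $\Delta\to1$ as $x\to-\infty$. On the maximal interval $(-\infty,x_*)$ on which $\Delta\ne0$, Eq.~\eqref{eq:jacobi} gives $\partial_x\log\Delta=-\tr[R]$, which is bounded. Hence $\Delta(x_*,t)\ne0$, and $\Delta$ has no zeros on $\Pi$. So $K$ is a Toda kernel with the fields $(a,b)$. It is regular because $\tau_0=1/\Delta$.
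\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:inverse}(iv)]
For $z\in\HH$, let $\mathcal G=\mathcal L_z^{-1}$ on $\E_2\times\E_2$. Since $a,b\in1+\E_2$, we can set
\[
f(z)=(1-a,\,0)+\mathcal G\,(a_t,\,1-ba).
\]
This solves Eq.~\eqref{eq:Lf}, so it is the Jost function for $z>0$. The operators $\mathcal G$ are equicontinuous in $z$ by Lem.~\ref{lem:goursat}. The resolvent identity then shows that they are holomorphic, with $\partial_z\mathcal G=-\mathcal G(\partial_z\mathcal L_z)\mathcal G$.

Let $\Sigma=\operatorname{diag}(1,-1)$ and $\Theta=\operatorname{diag}(1+z^{-1},1+z)$. In the disc coordinate, $2\partial_\omega=(z+1)^2\partial_z$, and so $2\partial_\omega\mathcal L_z=-\Theta\Sigma\Theta$. Moreover, $\Theta=\mathcal L_z+\mathcal M$, where $\mathcal M=I-\mathcal L_{0,0}$ is continuous and independent of $z$. Therefore
\begin{equation}
2\partial_\omega\mathcal G=(I+\mathcal G\mathcal M)\,\Sigma\,(I+\mathcal M\mathcal G).
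\end{equation}
By induction, each $\partial_\omega^k\mathcal G$ is a polynomial with constant coefficients in $\mathcal G,\mathcal M,\Sigma$. All $\omega$-derivatives of $f$ are thus bounded on the open disc, and $f_i\in\mathcal O_1$. The same holds for $g_i$ by transposition, so (iii) applies.

If $a,b$ depend smoothly on a parameter $y$, then $\partial_y\mathcal G=\mathcal G(\partial_y\mathcal V)\mathcal G$. The same induction bounds all mixed derivatives, locally uniformly in the parameters. Joint smoothness passes to $\hat R$ through Eq.~\eqref{eq:two}, and then to $R$ and $K$.
\end{proof}

\subsection{Optimality of the constant}

The following example proves Thm.~\ref{thm:inverse}(v) and the last claim of Thm.~\ref{thm:scalar}.

\begin{example}\label{ex:sharp}
Let $0\le c<2$. Take $p=1$ and $q=e^{\mathrm i\varphi}$ with $c/2-1<\cos\varphi<0$. Consider the complex one-soliton solution of Eqs.~\eqref{eq:b1}-\eqref{eq:b4},
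\[
\tau_n=1+\Bigl(-\frac pq\Bigr)^n\eta,\qquad \eta=\frac12\exp\sum_{j=-1,1,2,3}\bigl(p^j-(-q)^j\bigr)x_j.
\]
For $(x_2,x_3)$ near $0$, we have $|\eta|\le\frac34e^{(1+\cos\varphi)(x+t)}$. So no $\tau_n$ has a zero. Since $c\sqrt{xt}\le\frac c2(|x|+|t|)$, we also have $\tau_n-1\in\E_c$.

With $w=(p+q)\eta/(1+\eta)$, one finds
\[
a=\frac{\tau_1}{\tau_0}=1-\frac wq,\qquad b=\frac{\tau_{-1}}{\tau_0}=1-\frac wp,\qquad w_x=pq\,w_t=w(p+q-w).
\]
Substitution shows that $f_1=w/(z+q)$ and $f_2=f_1/p$ solve Eq.~\eqref{eq:jost}. For $z>0$ they lie in $\E_0$, so they are the Jost functions. They have a pole at $z=-q\in\HH$. By Thm.~\ref{thm:inverse}(iii), no regular Toda kernel has these fields. For $N>1$, multiply $a$ and $b$ by the identity matrix.
\end{example}

\section{Non-isospectral reduction and Bessel-type kernels}\label{sec:noniso}

\begin{proof}[Proof of Thm.~\ref{thm:noniso}]
Put $\Lambda=\partial_uu\partial_u-\partial_vv\partial_v$ and $Y_\alpha=(x+\gamma)X_2+\alpha X_1+\Lambda$. Eq.~\eqref{eq:bessel} says that $Z=Y_\alpha K$ vanishes. On $\Sk$ we have $\partial_u^ku=u\partial_u^k+k\partial_u^{k-1}$ for all $k\in\Z$. Hence
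\[
X_1\Lambda-\Lambda X_1=X_2,\qquad X_{-1}\Lambda=\Lambda X_{-1},\qquad(\Lambda K)^{(n)}=(\Lambda+nX_1)K^{(n)}.
\]
The first two identities show that $Z$ is a Toda kernel. The third gives $Z^{(n)}=Y_{\alpha+n}K^{(n)}$.

At any $K\in\Sk$, the determinant is stationary in the direction $\Lambda K$. Indeed, where it is nonzero, its logarithmic derivative is
\[
\Tr\bigl((I-R)\Lambda K\bigr)=\Tr(\Lambda R)=\int_{-\infty}^0\frac{\mathrm d}{\mathrm ds}\bigl\{s\,(R_u-R_v)(s,s)\bigr\}\dd s=0,
\]
and the general case follows by continuity. Applying this to $K^{(n)}$, we see that the derivative of $\tau_n$ in the direction $Z$ is the left-hand side of Eq.~\eqref{eq:constraint}.

If $Z=0$, the constraint therefore holds for all $n$. Conversely, if it holds for $n=-1,0,1$, then $a=\tau_1/\tau_0$ and $b=\tau_{-1}/\tau_0$ are stationary in the direction $Z$. Thm.~\ref{thm:inverse}(ii) gives $Z=0$.
\end{proof}

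\begin{example}\label{ex:mac}
For $\alpha\in\R$ and $y,s<0$, let
\[
\Phi_\alpha(y,s)=\int_0^\infty p^{\alpha-1}e^{py+s/p}\dd p=2(s/y)^{\alpha/2}\mathrm K_\alpha(2\sqrt{ys}),
\]
where $\mathrm K_\alpha$ is the Macdonald function. Then $\partial_s\Phi_\alpha=\partial_y^{-1}\Phi_\alpha$ and $(y\partial_y^2+(1+\alpha)\partial_y)\Phi_\alpha=s\Phi_\alpha$. Let $\gamma<0$, and let $m$ be a finite positive measure with compact support in $(0,\infty)$. Then
\[
K(u,v)=\int\Phi_\alpha(u+x+\gamma,t-\lambda)\,\Phi_{-\alpha}(v+x+\gamma,t-\lambda)\dd m(\lambda)
\]
is a Toda kernel satisfying Eq.~\eqref{eq:bessel}. It is regular, since conjugation by a multiplication operator makes it positive semidefinite.
\end{example}

\appendix
\section{Proof of Prop.~\ref{prop:direct}}\label{app}

We use the notation and Eqs.~\eqref{eq:product}-\eqref{eq:jacobi} of Sec.~\ref{sec:proof}.

\medskip\noindent\emph{Part (i).}
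It suffices to take $n=0$. For $z\ge0$, the operator $z-Q=z+\partial_v$ is invertible on $\Sk$, and $[A(z-Q)^{-1}]=\int_{-\infty}^0 A(0,v)e^{zv}\dd v$. Let $A=K(z-Q)^{-1}$. Its operator $\mathcal A$ is trace class from $L^2$ to the Sobolev space $H^1$. For $h\in H^1$,
\[
\mathcal A(z-\partial)h=\mathcal Kh-A(\cdot,0)h(0).
\]
Sylvester's identity and the determinant formula for a perturbation of rank at most $N$ give the first of the identities
\begin{equation}\label{eq:miwa}
\begin{aligned}
\det\bigl(I+(z-P)K(z-Q)^{-1}\bigr)&=\tau_0\det\bigl(1-[R(z-Q)^{-1}]\bigr),&& z\ge0,\\
\det\bigl(I+(z-P)^{-1}K(z-Q)\bigr)&=\tau_0\det\bigl(1+[(z-P)^{-1}R]\bigr),&& z\le0.
\end{aligned}
\end{equation}
The second follows by transposition. At $z=0$ they are the first two formulas in Eq.~\eqref{eq:basic}. The third formula is Eq.~\eqref{eq:jacobi}, and the fourth is the bracket of Eq.~\eqref{eq:riccati} with $j=-1$.

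Multiply $K^{(1)}Q=PK$ by $I-R^{(1)}$ on the left and by $I-R$ on the right. This gives
\[
R^{(1)}Q=PR-R^{(1)}\,\delta\,R.
\]
Applying $P^{-1}(\cdot)Q^{-1}$ and taking brackets, we get $b_1a_0=1$. Applying $(\cdot)Q^{-1}$ instead, we get $[PRQ^{-1}]=w_1a_0$. By Eq.~\eqref{eq:riccati}, $\partial_1a_0=[PRQ^{-1}]-w_0a_0=(w_1-w_0)a_0$. Together with Eq.~\eqref{eq:basic}, this proves Eq.~\eqref{eq:NAT}.

\medskip\noindent\emph{Part (ii).}
For $z>0$ and $i\in\Z$, let $\mu_i=z^i-[P^iR(z-Q)^{-1}]$ and $\mathcal D_j=\partial_j+z^j$. Eq.~\eqref{eq:riccati} gives
\begin{equation}\label{eq:wave}
\mathcal D_j\mu_i=\mu_{i+j}-\sum_{k,l}\varepsilon^j_{kl}[P^iRQ^k]\,\mu_l.
\end{equation}
In particular, $\mathcal D_{-1}\mu_0=a\mu_{-1}$ and $\mathcal D_1\mu_{-1}=b\mu_0$. Comparing coefficients as $z\to+\infty$ shows that $\mu_0\sim\sum W_kz^{-k}$ and $\mu_{-1}\sim\sum V_kz^{-k}$, with $W_k,V_k$ as in Eq.~\eqref{eq:rec}.

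By Eq.~\eqref{eq:wave} with $j=1$, each $\mu_i$ with $i\ge0$ is a polynomial in $\mathcal D_1$, with coefficients independent of $z$, applied to $\mu_0$. For $j\ge1$ there are thus such polynomials $B,C$ with
\[
\mathcal D_j\mu_0=B(\mathcal D_1)\mu_0,\qquad\mathcal D_j\mu_{-1}=C(\mathcal D_1)\mu_0.
\]
Expanding the first equation at infinity gives $\partial_jW+W\partial_x^j=BW$, so $B=B_j$. Letting $z\to0$ in it gives $\partial_ja=B_ja$. Next, $\mathcal D_j\mathcal D_1\mu_{-1}=\mathcal D_1\mathcal D_j\mu_{-1}$ gives the operator identity $\partial_jb+bB_j=\partial_x\circ C$. Since $bB_j$ equals $B_j^*b$ plus an operator with left factor $\partial_x$, we obtain $\partial_jb=-B_j^*b$.

For the negative flows, exchange $(x,a)$ with $(t,b)$, and replace $z$ and $\mu_i$ by $z^{-1}$ and $z\mu_{-1-i}$. Eq.~\eqref{eq:wave} for $j<0$ then takes the same form as for $j>0$, and $z\mu_{-1}\to b$ as $z\to+\infty$. The same argument applies.

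\medskip\noindent\emph{Part (iii).}
For formal variables $\mathbf y=(y_j)_{j\ne0}$, put $\xi(\mathbf y,z)=\sum y_jz^j$ and
\[
K^{(n)}(\mathbf y)=e^{\xi(\mathbf y,P)}K^{(n)}e^{-\xi(\mathbf y,Q)},\qquad \tau_n(\mathbf y)=\det\bigl(I+K^{(n)}(\mathbf y)\bigr)=e^{\sum y_j\partial_j}\tau_n.
\]
Let $\{z\}_\pm$ be the vector with $y_{\pm j}=z^j/j$ for $j\ge1$ and all other entries zero. Let $G(z)=z^{n-m}e^{\xi(\mathbf y-\mathbf y',z)}$. In the gauge where the vacuum is $\tau_n=1$, the bilinear identity of Ueno and Takasaki \cite{UT} is
\begin{equation}\label{eq:UT}
\operatorname{res}\,G(z)\Bigl(\tau_n(\mathbf y-\{z^{-1}\}_+)\,\tau_m(\mathbf y'+\{z^{-1}\}_+)-\tau_{n+1}(\mathbf y-\{z\}_-)\,\tau_{m-1}(\mathbf y'+\{z\}_-)\Bigr)=0,
\end{equation}
where $\operatorname{res}$ is the coefficient of $z^{-1}$.

By continuity in $K$, we may assume $\tau_n\tau_m\neq0$. Let $R_1,R_2$ be the resolvent kernels of $K_1=K^{(n)}(\mathbf y)$ and $K_2=K^{(m)}(\mathbf y')$. Multiplying $K_1G(Q)=G(P)K_2$ by $I-R_1$ on the left and by $I-R_2$ on the right gives
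\begin{equation}\label{eq:G}
R_1G(Q)-G(P)R_2+R_1\bigl(G(P)R_2\bigr)-\bigl(R_1G(Q)\bigr)R_2=0.
\end{equation}
Let $\operatorname{Res}$ denote the coefficient of $z^{-1}$ in the expansion at $\infty$ minus that in the expansion at $0$. Then
\[
\operatorname{Res}G(z)=0,\qquad\operatorname{Res}\frac{G(z)}{z-q}=G(q),\qquad\operatorname{Res}\frac{G(z)}{(z-p)(z-q)}=\frac{G(p)-G(q)}{p-q}.
\]
By Eq.~\eqref{eq:product}, the bracket of Eq.~\eqref{eq:G} is therefore
\[
\operatorname{Res}\,G(z)\bigl(1-[R_1(z-Q)^{-1}]\bigr)\bigl(1+[(z-P)^{-1}R_2]\bigr)=0.
\]
The kernels on the left of Eq.~\eqref{eq:miwa} have asymptotic expansions in $\Sk$ as $|z|\to\infty$ and as $z\to0$. These are $K^{(0)}(\mp\{z^{-1}\}_+)$ and $K^{(\pm1)}(\mp\{z\}_-)$, with the upper signs for the first line. Substituting the resulting expansions of Eq.~\eqref{eq:miwa} for $K_1$ and $K_2$, and multiplying by $\tau_n(\mathbf y)\tau_m(\mathbf y')$, gives Eq.~\eqref{eq:UT}.

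Finally, put $\mathbf y'=-\mathbf y$. For $n=m+1$, the coefficients of $1$, $y_1$ and $y_{-1}$ are Eqs.~\eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:b3}. For $n=m$, the coefficient of $y_{-1}$ is Eq.~\eqref{eq:b4}. \qed

\end{document}
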